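\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\Av}{Av}

\title{Behrend-type bounds and syndeticity for corners\\ over quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $D$-quasirandom compact group. We show that a subset of $G\times G$ of measure $\delta$ contains many corners $\{(s,t),(gs,t),(gs,gt)\}$ as soon as $D\geq\exp(C\log^2(2/\delta))$. Austin's theorem required $D$ to be exponential in a power of $1/\delta$. In particular, corner-free subsets of $\mathrm{SL}_2(\mathbb{F}_q)^2$ have density $\rmO(\exp(-c\sqrt{\log q}))$. We also prove, with polynomial bounds, that the number of corners with common difference $g$ is close to its average for a syndetic set of $g$. This removes an exponential from both bounds in Austin's syndeticity theorem, and an analogous result for na\"\i ve corners answers one of his questions.
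\end{abstract}

\section{Introduction}

Ajtai and Szemer\'edi~\cite{AS} proved that a dense subset of the square of a large cyclic group contains a corner $\{(s,t),(s+r,t),(s,t+r)\}$ with $r\neq0$. Over a non-Abelian group $G$ with identity $e$, this pattern has two inequivalent versions:
\[
\{(s,t),(gs,t),(s,gt)\}\qquad\text{and}\qquad\{(s,t),(gs,t),(gs,gt)\},\qquad g\neq e.
\]
Following Austin~\cite{Aus}, we call these \textbf{na\"\i ve corners} and \textbf{BMZ corners} respectively, the latter after Bergelson, McCutcheon and Zhang~\cite{BMZ}.

Throughout, $G$ is a nontrivial compact metrizable group, possibly finite, with Haar probability measure $m_G$. It is \textbf{$D$-quasirandom}~\cite{Gow} if all its nontrivial irreducible unitary representations have dimension at least $D\geq 1$. A subset of $G$ is \textbf{$K$-syndetic} if at most $K$ of its left-translates suffice to cover $G$. Given a Borel set $E\subseteq G\times G$, we write $f:=1_E$ and $\delta:=m_{G\times G}(E)$, and always assume that $\delta>0$. The two kinds of corner with common difference $g$ are counted by
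\[
\Gamma(g):=\iint f(s,t)f(gs,t)f(s,gt)\,\d s\,\d t,\qquad
\Lambda(g):=\iint f(s,t)f(gs,t)f(gs,gt)\,\d s\,\d t.
\]

Austin proved that $\Gamma(g)\geq\delta^3-\eps$ for most $g$ once $D$ exceeds a power of $1/\eps$. His results for BMZ corners, which quantify those of Bergelson, Robertson and Zorin-Kranich~\cite{BRZ}, need far more quasirandomness. By~\cite[Theorem C]{Aus}, the set $\{\Lambda\geq\delta^4-\eps\}$ has measure at least $1-\eps$ for some $D=\exp(\eps^{-\rmO(1)})$. By~\cite[Theorem D]{Aus}, it is $\exp(\eps^{-\rmO(1)})$-syndetic for some $D=\exp\exp(\eps^{-\rmO(1)})$. These theorems produce corners only when $\delta\geq(\log D)^{-c}$. Our main result applies to much sparser sets.

\begin{mainthm}\label{A}
There is an absolute constant $C$ such that, if $G$ is $D$-quasirandom and $D\geq\exp(C\log^2(2/\delta))$, then
\[
\int\Lambda(g)\,\d g\geq\exp\big(-C\log^2(2/\delta)\big).
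\]
\end{mainthm}

\begin{corollary}\label{cor:free}
There is an absolute $c>0$ such that, if $G$ is finite and $D$-quasirandom and $E\subseteq G\times G$ contains no BMZ corner, then
\[
|E|\leq2\exp\big(-c\sqrt{\log D}\big)|G|^2.
\]
\end{corollary}

These are proved in Section~\ref{sec:A}. The group $G=\mathrm{SL}_2(\mathbb{F}_q)$ is $\frac{q-1}{2}$-quasirandom, so in that case the density is at most $2\exp(-c'\sqrt{\log|G|})$. This is the shape of Behrend's \emph{lower} bound for cyclic groups~\cite{Beh}.

For comparison, Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS} bound the density of corner-free sets by $\exp(-c(\log|G|)^{1/600})$ when $G$ is Abelian. Passing to Abelian subgroups gives the exponent $1/1200$ for all finite groups, and $1/600$ for $\mathrm{SL}_2(\mathbb{F}_q)$, but does not give a count that is uniform in $|G|$. (We compare with the current version of~\cite{JLLOS}. An earlier version also treated quasirandom groups in an appendix.) Before that, Jaber, Lovett and Ostuni~\cite{JLO} had announced Corollary~\ref{cor:free} with exponent $1/4$ in place of $1/2$, and a count of $\exp(-\rmO(\log^3(2/\delta)))$, but their paper was retracted because of an error in the proof.

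Our proof follows the plan of~\cite{JLO}. That plan comes from Kelley, Lovett and Meka's adaptation~\cite{KLM} to graphs of the work of Kelley and Meka~\cite{KM}. To reach the exponent $1/2$ we use the more efficient notion of spreadness due to Kelley and Lyu~\cite{KL}. The graphs in~\cite{KLM,KL} are fairly dense, whereas ours are dense only relative to a much sparser pseudorandom graph. Our contribution is a way to run the Kelley--Lyu argument in that setting with no loss in the exponent. A different relative sifting theorem appears in~\cite{JLLOS}.

The remaining theorems concern individual common differences. The first answers~\cite[Question 1]{Aus}, and is proved in Section~\ref{sec:naive}.

\begin{mainthm}\label{B}
For each $\eps\in(0,1)$ there are $D=\rmO(\eps^{-16})$ and $K=\rmO(\eps^{-24})$ such that, if $G$ is $D$-quasirandom, then $\{g:\ \Gamma(g)\geq\delta^3-\eps\}$ is $K$-syndetic.
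\end{mainthm}

Zorin-Kranich~\cite{ZK} showed in qualitative form, and in every dimension, that $\Lambda$ is close in $L^1$ to a constant when $D$ is large. We need a polynomial and syndetic version of this.

\begin{mainthm}\label{C}
If $G$ is $D$-quasirandom, then $\int|\Lambda-\int\Lambda|\leq5D^{-1/12}$. If in addition $\eps\in(0,1)$ and $D\geq4(5/\eps)^{12}$, then $\{g:\ |\Lambda(g)-\int\Lambda|\leq\eps\}$ is $\rmO(\eps^{-12})$-syndetic.
\end{mainthm}

\begin{mainthm}\label{D}
There is an absolute constant $C$ for which the following hold whenever $G$ is $D$-quasirandom.
\begin{enumerate}
\item[(i)] Let $Q:=\exp(C\log^2(2/\delta))$. If $D\geq Q$, then $\{g:\ \Lambda(g)\geq1/Q\}$ has measure at least $1-D^{-1/24}$ and is $Q$-syndetic.
\item[(ii)] If $D\geq\exp(C\delta^{-8})$, then $\{g:\ \Lambda(g)\geq\delta^4\}$ has measure at least $1-D^{-1/24}$ and is $C\delta^{-48}$-syndetic.
\end{enumerate}
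\end{mainthm}

These are proved in Section~\ref{sec:BMZ}. Since $\{\Lambda\geq\delta^4-\eps\}$ is all of $G$ unless $\delta>\eps^{1/4}$, part (ii) implies both of Austin's theorems on BMZ corners with $D=\exp(\rmO(\eps^{-2}))$ and $K=\rmO(\eps^{-12})$.

Part (i) has the better threshold and part (ii) the better count. We have not been able to obtain both at once, nor to reach the polynomial threshold suggested in~\cite{Aus} and~\cite{JLO}. So the following is left open.

\begin{question}\label{q}
Is there a constant $C$ such that $\int\Lambda\geq\delta^4/2$ whenever $D\geq(2/\delta)^C$?
\end{question}

\section{Preliminary discussion}

Hilbert spaces are separable and, unless stated otherwise, real. All integrals and $L^p$ norms refer to probability measures. A bounded measurable function $F$ on a product $X\times Y$ is called a \textbf{kernel}. We write $F_x:=F(x,\cdot)$, and $\|F\|_{\op}$ for the norm of the associated operator $L^2(Y)\to L^2(X)$. The Hilbert--Schmidt norm of that operator is $\|F\|_2$.

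BMZ corners have a standard description as triangles. Identify $G\times G$, together with its measure, with
\[
\Omega:=\{(x,y,z)\in G^3:\ xyz=e\}\qquad\text{via}\qquad(s,t)\mapsto(s,s^{-1}t,t^{-1}).
\]
Any two coordinates on $\Omega$ are independent and Haar-distributed, and they determine the third. Let $f_{12}(x,y)$, $f_{13}(x,z)$ and $f_{23}(y,z)$ be $f$ written in terms of each pair of coordinates. The substitution $(x,y,z)=(gs,s^{-1}t,t^{-1})$ preserves Haar measure on $G^3$, and gives
\begin{equation}\label{eq:triangles}
\int\Lambda=\iiint f_{12}(x,y)f_{13}(x,z)f_{23}(y,z)\,\d x\,\d y\,\d z.
\end{equation}

\subsection{Estimates from representation theory}

From now on $G$ is $D$-quasirandom. If $\pi$ is an orthogonal representation and $P$ is the projection onto its fixed vectors, then the matrix coefficient $\phi(g)=\la v,\pi^gu\ra$ has mean $\la Pv,Pu\ra$. Schur orthogonality gives
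\begin{equation}\label{eq:mix}
\Big\|\phi-\int\phi\Big\|_2\leq D^{-1/2}\|u\|\|v\|:
\end{equation}
see~\cite[Lemma 4]{Aus}. Applying this to $\phi(x)=\int b(x^{-1}y)c(y^{-1})\,\d y$ yields Gowers' mixing inequality~\cite{Gow}: for $a,b,c\in L^2(G)$,
\begin{equation}\label{eq:Gowers}
\Big|\int_\Omega a(x)b(y)c(z)-\int a\int b\int c\Big|\leq D^{-1/2}\|a\|_2\|b\|_2\|c\|_2.
\end{equation}

\subsection{Estimates from probability}

Let $W$ be a $[0,1]$-valued function of mean $\theta>0$ on a probability space, and let $W_1,\dots,W_r$ be conditional expectations of $W$. Let $\Delta_i:=\int(W_i/\theta)\log(W_i/\theta)\geq0$. Jensen's inequality for the measure with density $W/\theta$ gives the following form of Chu's inequality~\cite{Chu}:
\begin{equation}\label{eq:Chu}
\int WW_1\cdots W_r\geq\theta^{r+1}\exp(\Delta_1+\dots+\Delta_r)\geq\theta^{r+1}.
\end{equation}
For Theorem~\ref{D}(ii) we need a little room to spare. (For small $\theta$, compare the stronger results on the `triforce' in~\cite{FSSSZ}.)

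\begin{lemma}\label{lem:strict}
If $\theta\leq0.82$, then $\int W_1W_2W_3\geq1.01\,\theta^4$.
\end{lemma}

\begin{proof}
Let $\Delta:=\Delta_1+\Delta_2+\Delta_3$. If $\Delta\geq0.01$, then this follows from~\eqref{eq:Chu}. Otherwise Pinsker's inequality gives $\sum_i\int(1-W_i/\theta)_+\leq\sqrt{3\Delta/2}<0.13$. Since $\prod_i(W_i/\theta)\geq1-\sum_i(1-W_i/\theta)_+$, the integral is then at least $0.87\,\theta^3\geq1.01\,\theta^4$.
\end{proof}

\subsection{Seminorms that detect syndeticity}

The following device builds on the use of random translates and near-orthogonality in~\cite{Aus}. Fix $n\in\mathbb{N}$, write $\Av$ for an average over indices in $\{1,\dots,n\}$, and set
\[
\rho:=n^{-1}+D^{-1/2}.
\]
Let $h^\ell_i$ be independent Haar-random elements of $G$. For continuous $\phi:G\to\mathbb{R}$ and $r\geq1$, define
\[
[\phi]_r:=\mathsf{E}\,\sup_{g\in G}\ \Av_{i_1,\dots,i_r}\big|\phi(h^1_{i_1}\cdots h^r_{i_r}g)\big|.
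\]
These are seminorms, and $\int|\phi|\leq[\phi]_{r+1}\leq[\phi]_r\leq\|\phi\|_\infty$. If $[\phi]_r\leq\eps$, then the supremum is at most $\eps$ for some choice of the $h^\ell_i$. For that choice, every $g$ is moved into $\{|\phi|\leq\eps\}$ by one of the $n^r$ products. Thus
\begin{equation}\label{eq:synd}
[\phi]_r\leq\eps\quad\Longrightarrow\quad\{|\phi|\leq\eps\}\ \text{is $n^r$-syndetic}.
\end{equation}

\begin{lemma}\label{lem:semi}
\begin{enumerate}
\item[(a)] A matrix coefficient $\phi(g)=\la v,\pi^gu\ra$ satisfies $[\phi-\int\phi]_1\leq\rho^{1/2}\|u\|\|v\|$.
\item[(b)] Let $g\mapsto u_g$ be a continuous map into the unit ball of a Hilbert space, and let $\|v\|\leq1$. Set $\phi(g):=\la v,u_g\ra$ and $\phi_{h,h'}(g):=\la u_{hg},u_{h'g}\ra$. Then
\[
[\phi]_{r+1}^2\leq\frac1n+\iint[\phi_{h,h'}]_r\,\d h\,\d h'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By inserting signs and using Cauchy--Schwarz, any vectors $w,w_1,\dots,w_n$ satisfy
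\begin{equation}\label{eq:vdC}
\Big(\Av_i|\la w,w_i\ra|\Big)^2\leq\|w\|^2\Av_{i,j}|\la w_i,w_j\ra|.
\end{equation}
For (a), we may assume that $Pv=0$. Take $w:=\pi^gu$ and $w_i:=\pi^{(h^1_i)^{-1}}v$. The right-hand side of~\eqref{eq:vdC} does not depend on $g$, and its expectation is at most $\rho\|u\|^2\|v\|^2$ by~\eqref{eq:mix}.

For (b), take $w:=v$ and $w_i:=u_{h^1_ig'}$, where $g'=h^2_{i_2}\cdots h^{r+1}_{i_{r+1}}g$. Average~\eqref{eq:vdC} over $i_2,\dots,i_{r+1}$, take the supremum over $g$, and then take expectations, using the convexity of the square on the left. The terms with $i=j$ contribute at most $1/n$, and the others at most the stated integral.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We will restrict~\eqref{eq:triangles} to a product set in which $E$ has no efficient density increment, and count the triangles there. The counting step involves no group theory, so we give it first.

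In this section $k$ is an integer larger than a suitable absolute constant, and
\[
\kappa:=10^{-4},\qquad N:=\e^{\kappa k},\qquad M:=\e^{k^2}.
\]
The letters $X,Y,Z$ denote standard probability spaces, and $|S|$ is the measure of a subset $S$ of such a space. A kernel $F$ on $X\times Y$ is \textbf{majorized} if
\begin{equation}\label{eq:major}
0\leq F\leq N\nu\qquad\text{for some}\quad\nu:X\times Y\to[0,M]\quad\text{with}\quad\|\nu-1\|_{\op}\leq M^{-100}.
\end{equation}
In particular, $F\leq M^2$. A majorized kernel is \textbf{spread} if $\iint F=1$ and
\begin{equation}\label{eq:spread}
\iint_{S\times S'}F\leq\e^{\kappa}\big(|S||S'|\big)^{1-1/k}+M^{-100}\qquad\text{for all measurable }S\subseteq X,\ S'\subseteq Y.
\end{equation}
Condition~\eqref{eq:spread} is modelled on the definition in~\cite{KL}.

\begin{proposition}\label{prop:count}
Let $F$, $F'$ and $H$ be spread kernels on $X\times Y$, $Z\times Y$ and $X\times Z$ respectively. Suppose that $\int H(x,z)\,\d z=\int F_x$ for all $x$ and $\int H(x,z)\,\d x=\int F'_z$ for all $z$. Then
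\[
\iiint F(x,y)F'(z,y)H(x,z)\,\d x\,\d y\,\d z\geq\frac12.
\]
\end{proposition}

The proof uses moments of order comparable to $k$. Computing those directly for $F$ would lose factors like $M^k$, which~\eqref{eq:major} is too weak to absorb. We therefore compute them for a signed approximation to $F$ whose rows have norm $\rmO(N)$.

\subsection{Approximation by kernels with short rows}

Suppose that $\nu$ is as in~\eqref{eq:major}, and that $y\mapsto b_y$ is a bounded measurable map into a Hilbert space. Expanding in an orthonormal basis shows that
\begin{equation}\label{eq:transfer}
\Big(\int\Big\|\int(\nu(x,y)-1)\,b_y\,\d y\Big\|^2\d x\Big)^{1/2}\leq M^{-100}\sup_y\|b_y\|.
\end{equation}

\begin{lemma}\label{lem:model}
If $F$ is majorized, then there is a kernel $U$ such that $\|F-U\|_{\op}\leq M^{-10}$ and $\|U_x\|_2\leq2N$ for all $x$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $F=\sum_i\sigma_ia_i\otimes b_i$. Let $I$ be the finite set of $i$ for which $\sigma_i>M^{-11}$, and let $\Pi$ be the orthogonal projection onto the span of $\{b_i:i\in I\}$. Since $\sigma_ib_i(y)=\la F(\cdot,y),a_i\ra$, Bessel's inequality gives $\sum_{i\in I}b_i(y)^2\leq M^{26}$. Thus the matrix $(b_i(y)b_j(y))_{i,j\in I}$ has Hilbert--Schmidt norm at most $M^{26}$, and its integral is the identity.

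Apply~\eqref{eq:transfer} to this matrix-valued function and to the constant function $1$. By Chebyshev's inequality, there is a set $X'$ with $|X'|\leq2M^{-148}$ such that every $x\notin X'$ satisfies
\[
\int\nu_x\leq2\qquad\text{and}\qquad\int\nu_x\phi^2\leq2\|\phi\|_2^2\quad\text{for all $\phi$ in the range of }\Pi.
\]
For such $x$ and $\phi$, Cauchy--Schwarz gives $|\la F_x,\phi\ra|\leq N\int\nu_x|\phi|\leq2N\|\phi\|_2$. Hence $\|\Pi F_x\|_2\leq2N$. Set $U_x:=\Pi F_x$ for $x\notin X'$ and $U_x:=0$ otherwise. Then $\|F-U\|_{\op}\leq M^{-11}+M^2|X'|^{1/2}\leq M^{-10}$.
\end{proof}

\subsection{Estimates for spread kernels}

Let $F$ be a spread kernel on $X\times Y$, and define
\[
d(x):=\int F_x,\qquad X_0:=\{x:\ |d(x)-1|\leq0.01\},\qquad R(x,x'):=\la F_x,F_{x'}\ra.
\]
Use~\eqref{eq:spread} with $S=\{d>1\}$ and $S'=Y$. Since $|S|^{1-1/k}\leq|S|+1/k$, it gives $\int(d-1)_+\leq2\kappa$, and so $\int|d-1|\leq4\kappa$. Outside $X_0$ we have $d\leq101|d-1|$, and therefore
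\begin{equation}\label{eq:degrees}
\int_{X\setminus X_0}d\leq404\kappa.
\end{equation}

The next lemma is the relative form of sifting that we need. It is important that the exponent $q$ in its proof decreases as the threshold $\e^r$ increases, since this keeps all losses within a fixed power of $M$.

\begin{lemma}\label{lem:sift}
If $1/20\leq r\leq3\kappa k$, then
\[
\big|\{(x,x')\in X\times X_0:\ R(x,x')>\e^r\}\big|\leq2\e^{-rk/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the exceptional set.}\quad Let $\sigma:=\e^{-rk/2}\geq1/M$. Choose an even integer $q$ with
\[
\frac{k}{4(1+r)}\leq q\leq\frac{k}{2(1+r)};
\]
this is possible because $k\geq8(1+r)$. Since $2N\leq\e^{rk/4}$, we have
\begin{equation}\label{eq:budget}
(2N\sigma^{-1/2})^q\leq\e^{rkq/2}\leq M.
\end{equation}
Lemma~\ref{lem:model}, applied to the transpose of $F$, gives vectors $w_y\in L^2(X)$ of norm at most $2N$ such that the kernel $w_y(x)$ is within $M^{-10}$ of $F$ in operator norm. By~\eqref{eq:transfer} and Chebyshev's inequality, all $x'$ outside a set of measure at most $M^{-100}$ satisfy
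\begin{equation}\label{eq:goodrow}
\Big\|\int(\nu(x',y)-1)\,w_y^{\otimes q}\,\d y\Big\|\leq M^{-50}(2N)^q.
\end{equation}

Fix $x'\in X_0$ satisfying~\eqref{eq:goodrow}, and let $S:=\{x:R(x,x')>\e^r\}$. It suffices to prove that $|S|<\sigma$, so suppose otherwise. Define
\[
a:=1_S/|S|,\qquad\phi(y):=\int F(x,y)a(x)\,\d x,\qquad\psi(y):=\la w_y,a\ra.
\]
Then $\|a\|_2\leq\sigma^{-1/2}$, and hence
\begin{equation}\label{eq:three}
\la F_{x'},\phi\ra>\e^r,\qquad\|\phi-\psi\|_2\leq M^{-9},\qquad\psi^q\leq M.
\end{equation}

\emph{Step 2: the moment of $\psi$.}\quad Let $u_*$ be the least $u\geq0$ for which $|\{\phi>u\}|\leq M^{-2}$. If $0<u<u_*$, then $S':=\{\phi>u\}$ satisfies $|S||S'|\geq M^{-3}$, so~\eqref{eq:spread} gives
\[
u\leq\e^\kappa(\sigma|S'|)^{-1/k}+M^{-97}\leq u_0|S'|^{-1/k},\qquad\text{where }u_0:=\e^{2\kappa+r/2}.
\]
That is, $|\{\phi>u\}|\leq(u_0/u)^k$. As $q\leq k/2$, integrating this tail bound yields
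\[
\int\min(\phi,u_*)^q\leq\frac{k}{k-q}u_0^q\leq2u_0^q.
\]
By~\eqref{eq:three}, we have $|\psi|\leq\min(\phi,u_*)+\kappa$ outside a set of measure at most $2M^{-2}$, and $\psi^q\leq M$ on that set. Minkowski's inequality now gives
\[
\int\psi^q\leq(2^{1/q}u_0+\kappa)^q+2/M\leq3(\e^\kappa u_0)^q.
\]

\emph{Step 3: passing to the row $F_{x'}$.}\quad Pair the tensor in~\eqref{eq:goodrow} with $a^{\otimes q}$. By~\eqref{eq:budget}, the result is $|\int(\nu_{x'}-1)\psi^q|\leq M^{-49}$. Consequently
\[
\int F_{x'}\psi^q\leq N\int\nu_{x'}\psi^q\leq4N(\e^\kappa u_0)^q.
\]
Also $(4N)^{1/q}\leq\e^{2\kappa k/q}\leq\e^{8\kappa(1+r)}$. So~\eqref{eq:three} and H\"older's inequality imply that
\[
\e^r<\la F_{x'},\psi\ra+M^{-7}\leq d(x')^{1-1/q}(4N)^{1/q}\e^\kappa u_0+M^{-7}\leq\exp\big(0.01+12\kappa+8\kappa r+r/2\big).
\]
This forces $r<0.03$, a contradiction.
\end{proof}

Now fix an even integer $p$ with $k/200\leq p\leq k/100$, and let
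\[
F^\circ(x,y):=1_{X_0}(x)\big(F(x,y)-d(x)\big).
\]
The positivity argument of~\cite{KM,KLM} turns the upper tail bound into a two-sided estimate.

\begin{lemma}\label{lem:centred}
There is a kernel $U^\circ$ such that $\|F^\circ-U^\circ\|_{\op}\leq M^{-10}$, $\|U^\circ_x\|_2\leq2N$ for all $x$, and
\[
\Big\|\int(U^\circ_x)^{\otimes p}\,\d x\Big\|^2\leq(\e/8)^p.
\]
\end{lemma}

\begin{proof}
Take $U$ from Lemma~\ref{lem:model} and set $U^\circ_x:=1_{X_0}(x)(U_x-\int U_x)$. The first two properties hold because $F^\circ$ and $U^\circ$ are obtained from $F$ and $U$ by composing with the same two orthogonal projections.

Let $W(x,x'):=\la U^\circ_x,U^\circ_{x'}\ra$. Since $\|AB\|_2\leq\|A\|_{\op}\|B\|_2$ for compositions of kernels, $W$ differs in $L^2$ by at most $M^{-10}(M^2+2N)\leq M^{-7}$ from
\[
\la F^\circ_x,F^\circ_{x'}\ra=1_{X_0}(x)1_{X_0}(x')\big(R(x,x')-d(x)d(x')\big).
\]
So the difference is at most $1/M$ outside a set of measure at most $M^{-12}$. We also have $|1-d(x)d(x')|\leq0.0201$ on $X_0\times X_0$, and $|1+W|\leq5N^2\leq\e^{3\kappa k}$ everywhere. Outside the exceptional set it follows that
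\[
|1+W|\leq\e^{0.03}R^*,\qquad\text{where }R^*:=\min\big\{\e^{3\kappa k},\max\{\e^{1/20},1_{X_0\times X_0}R\}\big\}.
\]
Let $\ell:=8p\leq k/4$. By Lemma~\ref{lem:sift},
\[
\iint(R^*)^\ell\leq\e^{\ell/20}+\int_{1/20}^{3\kappa k}2\ell\,\e^{\ell r-rk/2}\,\d r\leq\e^{\ell/20}+2,
\]
and so
\[
\iint(1+W)^\ell\leq\e^{0.03\ell}(\e^{\ell/20}+2)+M^{-12}\e^{3\kappa k\ell}\leq\e^{\ell/8}=\e^p.
\]
Every moment $\iint W^j=\|\int(U^\circ_x)^{\otimes j}\,\d x\|^2$ is non-negative. By the binomial theorem, the left-hand side above is therefore at least $\binom{8p}{p}\iint W^p\geq8^p\iint W^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $d,X_0,F^\circ,U^\circ$ be as above, and let $d',Z_0,F'^\circ,U'^\circ$ be the corresponding objects for $F'$. Since $F$ and $F'$ are non-negative,
\begin{equation}\label{eq:split}
\la F_x,F'_z\ra\geq1_{X_0}(x)1_{Z_0}(z)\,d(x)d'(z)+\la F^\circ_x,F'^\circ_z\ra.
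\end{equation}
We integrate this against $H$. The marginals of $H$ are $d$ and $d'$, so by~\eqref{eq:degrees} the first term contributes at least $0.99^2(1-808\kappa)\geq0.9$.

Let $V(x,z):=\la U^\circ_x,U'^\circ_z\ra$. As in the previous proof, $V$ is within $M^{-7}$ in $L^2$ of the last term in~\eqref{eq:split}. By Cauchy--Schwarz and Lemma~\ref{lem:centred},
\[
\iint V^p=\Big\la\int(U^\circ_x)^{\otimes p}\,\d x,\int(U'^\circ_z)^{\otimes p}\,\d z\Big\ra\leq(\e/8)^p.
\]
If $\nu$ is the majorant of $H$, then~\eqref{eq:transfer} gives
\[
\iint\nu V^p\leq(\e/8)^p+M^{-100}(2N)^{2p}\leq2(\e/8)^p.
\]
Since $H$ is a probability density bounded by $N\nu$, we deduce that
\[
\iint H|V|\leq\Big(\iint HV^p\Big)^{1/p}\leq(2N)^{1/p}\,\e/8\leq\e^{1+400\kappa}/8<0.36.
\]
The required integral is thus at least $0.9-0.36-M^{-5}\geq1/2$.
\end{proof}

\subsection{Completed proof of Theorem A}

Let $k:=\lceil C_0\log(2/\delta)\rceil$, where the absolute constant $C_0$ is large enough that the preceding results apply and $N\geq8/\delta$. We will show that
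\begin{equation}\label{eq:explicit}
D\geq M^{202}\quad\Longrightarrow\quad\int\Lambda\geq M^{-3},
\end{equation}
which implies Theorem~\ref{A}.

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Step 1: choosing a product set.}\quad For Borel sets $X,Y,Z\subseteq G$ of positive Haar measures $\alpha,\beta,\gamma$, write
\[
v:=\alpha\beta\gamma,\qquad\omega(X,Y,Z):=\int_\Omega f\cdot1_{X\times Y\times Z},\qquad\Phi(X,Y,Z):=\frac{\omega(X,Y,Z)-D^{-1}}{v^{1-1/k}}.
\]
By~\eqref{eq:Gowers} we have $\omega\leq v+\sqrt{v/D}\leq2v+D^{-1}$, so $\Phi\leq2v^{1/k}$. The supremum $\Phi^*$ of $\Phi$ is therefore finite, and $\Phi^*\geq\Phi(G,G,G)\geq\delta/2$. Fix $X,Y,Z$ with $\Phi(X,Y,Z)\geq\e^{-\kappa}\Phi^*\geq\delta/4$, and from now on let $\alpha,\beta,\gamma,v,\omega$ refer to this triple. Then
\begin{equation}\label{eq:cube}
v\geq(\delta/8)^k\geq1/M,\qquad\omega\geq\delta v/4\geq v/N,\qquad\Phi^*v^{1-1/k}\leq\e^\kappa\omega.
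\end{equation}

\emph{Step 2: the three kernels.}\quad Give each of $X,Y,Z$ its normalized Haar measure. On $X\times Y$, $Z\times Y$ and $X\times Z$ respectively, define
\begin{gather*}
F(x,y):=\frac{\alpha\beta}{\omega}f_{12}(x,y)1_Z((xy)^{-1}),\qquad
F'(z,y):=\frac{\beta\gamma}{\omega}f_{23}(y,z)1_X((yz)^{-1}),\\
H(x,z):=\frac{\alpha\gamma}{\omega}f_{13}(x,z)1_Y((zx)^{-1}).
\end{gather*}
These are the densities of the two-dimensional marginals of a single probability measure on $\Omega\cap(X\times Y\times Z)$. So each has integral $1$, and their marginals agree as required by Proposition~\ref{prop:count}.

We check that $F$ is spread; the other two cases are the same. Let $\nu(x,y):=\gamma^{-1}1_Z((xy)^{-1})$. By~\eqref{eq:cube}, $\nu\leq M$ and $F\leq(v/\omega)\nu\leq N\nu$. If $a\in L^2(X)$ and $b\in L^2(Y)$ are unit vectors, then their extensions by zero have norms $\sqrt\alpha$ and $\sqrt\beta$ in $L^2(G)$. Hence~\eqref{eq:Gowers} with $c=1_Z$ gives
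\[
\|\nu-1\|_{\op}\leq v^{-1}D^{-1/2}\sqrt{\alpha\beta\gamma}=(Dv)^{-1/2}\leq M^{-100}.
\]
If $S\subseteq X$ and $S'\subseteq Y$ have normalized measures $|S|$ and $|S'|$, then the definition of $\Phi^*$ and~\eqref{eq:cube} give
\[
\iint_{S\times S'}F=\frac{\omega(S,S',Z)}{\omega}\leq\frac{\Phi^*(|S||S'|v)^{1-1/k}+D^{-1}}{\omega}\leq\e^\kappa(|S||S'|)^{1-1/k}+M^{-100}.
\]

\emph{Step 3: counting.}\quad Restrict the integral~\eqref{eq:triangles} to $X\times Y\times Z$ and apply Proposition~\ref{prop:count}. The result is
\[
\int\Lambda\geq v\cdot\frac{\omega^3}{v^2}\cdot\frac12\geq\frac{v^2}{2N^3}\geq M^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Here $\Lambda$ is supported on $\{e\}$, and $G$ has more than $D^2$ elements, so $\int\Lambda<1/D$. This contradicts Theorem~\ref{A} unless $D<\exp(C\log^2(2/\delta))$.
\end{proof}

\begin{remark}
Let $G$ be finite. A nondeterministic three-party number-on-forehead protocol that decides whether $xyz=e$ using $b$ bits covers $\Omega$ by at most $2^b$ cylinder intersections contained in $\Omega$. If $E$ is the largest of them, then $\delta\geq2^{-b}$ and the integrand in~\eqref{eq:triangles} is supported on $\Omega$. The preceding proof gives $b\geq c\sqrt{\log D}-1$. For $\mathrm{SL}_2(\mathbb{F}_q)$ this is of the order of the square root of the input length, as Kelley and Lyu~\cite{KL} obtained for a different function.
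\end{remark}

\section{Na\"\i ve corners}\label{sec:naive}

This section proves Theorem~\ref{B}. The obstacle noted at the end of~\cite{Aus} is that one meets correlations in which $g$ acts on a different coordinate in each of two functions, and these are not matrix coefficients. We deal with them by translating $g$ by a product of two random elements. This produces an average over conjugates, reminiscent of Powers' averaging argument~\cite{Pow}.

\begin{lemma}\label{lem:crossed}
Let $p,q$ lie in the unit ball of $L^2(G\times G)$, and suppose that $\int q(s,t)\,\d t=0$ for almost every $s$. Then the function
\[
\psi(g):=\iint p(gs,t)q(s,gt)\,\d s\,\d t
\]
satisfies $[\psi]_2\leq(2\rho)^{1/4}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the representation $(\pi^hu)(s,t):=u(s,h^{-1}t)$, so that $Pq=0$. Denote the two families of random elements by $a_i$ and $b_j$, and set $\Theta(g):=\Av_{i,j}|\psi(a_ib_jg)|$. For fixed $g$, a change of variables gives
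\[
\psi(a_ib_jg)=\big\la p_i,\pi^{(a_ib_j)^{-1}}q_j\big\ra,\quad\text{where}\quad p_i(s,t):=p(a_is,g^{-1}t),\quad q_j(s,t):=q(g^{-1}b_j^{-1}s,t).
\]
Let $\xi_{ij}$ be the sign of this number, and let $c_{ijj'}:=a_ib_jb_{j'}^{-1}a_i^{-1}$. Eliminating $p_i$ by Cauchy--Schwarz gives
\[
\Theta(g)^2\leq\Av_i\Big\|\Av_j\xi_{ij}\pi^{(a_ib_j)^{-1}}q_j\Big\|^2=\Av_{j,j'}\Big\la q_j,\Av_i\xi_{ij}\xi_{ij'}\pi^{c_{ijj'}}q_{j'}\Big\ra.
\]
Now eliminate $q_j$ in the same way. Since $q_{j'}$ is the image of $q$ under an isometry that commutes with $\pi$, we obtain
\begin{equation}\label{eq:nog}
\Theta(g)^4\leq\Av_{i,i',j,j'}\big|\la\pi^{c_{ijj'}}q,\pi^{c_{i'jj'}}q\ra\big|.
\end{equation}
The right-hand side no longer depends on $g$.

If $i\neq i'$ and $j\neq j'$, then $a_i$, $a_{i'}$ and $b_jb_{j'}^{-1}$ are independent and Haar-distributed. The mean square of the corresponding term in~\eqref{eq:nog} is then
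\[
\int\Big\|\int(\pi\otimes\pi)^{awa^{-1}}(q\otimes q)\,\d a\Big\|^2\d w.
\]
Complexify $\pi\otimes\pi$. By Schur's lemma, the inner average acts on the isotypic component with character $\chi$ as the scalar $\chi(w)/\chi(e)$, whose absolute value has mean square $\chi(e)^{-2}$. The nontrivial components therefore contribute at most $D^{-2}$ in total. The trivial component contributes $\int\la q,\pi^hq\ra^2\,\d h$, which is at most $D^{-1}$ by~\eqref{eq:mix}. Allowing for the terms with $i=i'$ or $j=j'$, we conclude that
\[
[\psi]_2^4\leq\mathsf{E}\sup_g\Theta(g)^4\leq2/n+\sqrt{2/D}\leq2\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $n:=\lceil2(3/\eps)^8\rceil$ and $D:=n^2$, so that $\rho\leq(\eps/3)^8$. Put $f^\circ(s):=\int f(s,t)\,\d t$ and $f^\perp:=f-f^\circ$. Substituting $f=f^\circ+f^\perp$ in the third factor of $\Gamma$ gives a decomposition $\Gamma=\Gamma^\circ+\Gamma^\perp$.

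The function $\Gamma^\circ(g)=\iint f(s,t)f^\circ(s)f(gs,t)\,\d s\,\d t$ is a matrix coefficient for translation in the first coordinate. Its mean is
\[
\Gamma^*:=\iint f(s,t)f^\circ(s)\Big(\int f(s',t)\,\d s'\Big)\d s\,\d t,
\]
which is at least $\delta^3$ by~\eqref{eq:Chu}. Lemma~\ref{lem:semi}(a) gives $[\Gamma^\circ-\Gamma^*]_1\leq\rho^{1/2}$.

Next, $\Gamma^\perp(g)=\la f,u_g\ra$ with $u_g(s,t):=f(gs,t)f^\perp(s,gt)$. We have
\[
\la u_{hg},u_{h'g}\ra=\iint p(gs,t)q(s,gt)\,\d s\,\d t,
\]
where $p(s,t):=f(hs,t)f(h's,t)$ and $q(s,t):=f^\perp(s,ht)f^\perp(s,h't)$ are both bounded by $1$ in absolute value. Let $q^\circ(s):=\int q(s,t)\,\d t$. Its contribution to the last integral is at most $\|q^\circ\|_1$ in absolute value, for every $g$. Applying~\eqref{eq:mix} to $f^\perp(s,\cdot)$ for each $s$ shows that $\iint\|q^\circ\|_1\,\d h\,\d h'\leq D^{-1/2}$. The contribution of $q-q^\circ$ is controlled by Lemma~\ref{lem:crossed}. Hence Lemma~\ref{lem:semi}(b) gives
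\[
[\Gamma^\perp]_3^2\leq n^{-1}+D^{-1/2}+(2\rho)^{1/4}\leq4\rho^{1/4}.
\]
Altogether $[\Gamma-\Gamma^*]_3\leq3\rho^{1/8}\leq\eps$, and the theorem follows from~\eqref{eq:synd} with $K=n^3$.
\end{proof}

\section{BMZ corners}\label{sec:BMZ}

\subsection{Proof of Theorem C}

It suffices to show that, for every $n$,
\begin{equation}\label{eq:BMZsemi}
\Big[\Lambda-\int\Lambda\Big]_2\leq5\rho^{1/6}.
\end{equation}
Indeed, the first assertion of Theorem~\ref{C} then follows by letting $n\to\infty$, and the second by taking $n=\lceil2(5/\eps)^6\rceil$ in~\eqref{eq:synd}. We may assume that $\rho\leq1$, and we set $\tau:=\rho^{1/3}$.

The third factor in $\Lambda(g)$ is $f_{12}(gs,s^{-1}t)$. Take a singular value decomposition $f_{12}=\sum_i\sigma_ia_i\otimes b_i$, in which $\sum_i\sigma_i^2\leq1$. Let $F^\circ$ be the sum of the terms with $\sigma_i>\tau$, and let $F^\perp:=f_{12}-F^\circ$. Both are bounded, since $|a_i|,|b_i|\leq1/\sigma_i$. Let $\Lambda=\Lambda^\circ+\Lambda^\perp$ be the resulting decomposition.

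First,
\[
\Lambda^\circ(g)=\sum_{\sigma_i>\tau}\sigma_i\iint\big(f(s,t)b_i(s^{-1}t)\big)\big(f(gs,t)a_i(gs)\big)\,\d s\,\d t.
\]
Each integral is a matrix coefficient of two vectors of norm at most $1$, and $\sum_{\sigma_i>\tau}\sigma_i\leq1/\tau$. So Lemma~\ref{lem:semi}(a) gives $[\Lambda^\circ-\int\Lambda^\circ]_1\leq\rho^{1/2}/\tau=\rho^{1/6}$.

Second, $\Lambda^\perp(g)=\la f,u_g\ra$, where $u_g(s,t):=f(gs,t)F^\perp(gs,s^{-1}t)$ has norm at most $1$. Replacing $s$ by $g^{-1}s$ shows that
\[
\la u_{hg},u_{h'g}\ra=\iint p(s,t)q(s,gt)\,\d s\,\d t,
\]
where $p(s,t):=f(hs,t)f(h's,t)$ and $q(s,t):=F^\perp(hs,s^{-1}t)F^\perp(h's,s^{-1}t)$. This is again a matrix coefficient. Its mean has absolute value at most $\int|\la F^\perp_{hs},F^\perp_{h's}\ra|\,\d s$, and the average of that quantity over $h$ and $h'$ is at most
\[
\Big(\iint\la F^\perp_x,F^\perp_{x'}\ra^2\,\d x\,\d x'\Big)^{1/2}=\Big(\sum_{\sigma_i\leq\tau}\sigma_i^4\Big)^{1/2}\leq\tau.
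\]
Moreover, $F^\perp(\cdot,y)$ is an orthogonal projection of $f_{12}(\cdot,y)$, so
\[
\iint\|q\|_2^2\,\d h\,\d h'=\int\|F^\perp(\cdot,y)\|_2^4\,\d y\leq1.
\]
The two parts of Lemma~\ref{lem:semi} now give $[\Lambda^\perp]_2^2\leq n^{-1}+\tau+\rho^{1/2}\leq3\rho^{1/3}$. Since $|\int\Lambda^\perp|\leq[\Lambda^\perp]_2$, the left-hand side of~\eqref{eq:BMZsemi} is at most $(1+2\sqrt3)\rho^{1/6}$. \qed

\subsection{Completed proof of Theorem D}

For part (i), let $M$ be as in~\eqref{eq:explicit}, and take $C$ so large that $Q\geq M^{202}$. Then $\int\Lambda\geq M^{-3}$. Apply Theorem~\ref{C} with $\eps=M^{-3}/2$. The set $\{\Lambda\geq M^{-3}/2\}$ is $\rmO(M^{36})$-syndetic, and by Markov's inequality its complement has measure at most $10M^3D^{-1/12}\leq D^{-1/24}$.

For part (ii), suppose first that $\delta\geq0.82$. Then the union bound gives $\Lambda(g)\geq3\delta-2\geq\delta^4$ for every $g$. So assume that $\delta<0.82$, and put $\eta:=10^{-4}\delta^4$.

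As in~\cite{Aus}, we use the weak regularity lemma of Frieze and Kannan~\cite{FK}. Let $\|F\|_\square$ be the supremum of $|\iint F(x,y)a(x)b(y)\,\d x\,\d y|$ over $[0,1]$-valued $a$ and $b$. The lemma asserts that any $[0,1]$-valued kernel is within $\eta$ in this norm of its conditional expectation onto some product of two partitions, each with $\exp(\rmO(\eta^{-2}))$ cells. Such conditional expectations are contractions for $\|\cdot\|_\square$, so the error is at most $2\eta$ for any refinements of those partitions.

Apply this to each of $f_{12},f_{13},f_{23}$, and take common refinements. We obtain one partition of $G$ for each coordinate, with at most $J=\exp(\rmO(\eta^{-2}))$ cells, such that the conditional expectations $\bar f_{ij}$ satisfy $\|f_{ij}-\bar f_{ij}\|_\square\leq2\eta$. Replacing the factors in~\eqref{eq:triangles} one at a time gives
\[
\int\Lambda\geq\iiint\bar f_{12}\bar f_{13}\bar f_{23}-6\eta.
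\]

Define $W_0$ on $G^3$ to equal $\omega(X,Y,Z)/v$ on each product of cells $X\times Y\times Z$ of volume $v>0$, in the notation of Section~\ref{sec:A}. Its two-dimensional marginals are the functions $\bar f_{ij}$. Let $W:=\min(W_0,1)$. By~\eqref{eq:Gowers},
\[
\int(W_0-W)=\sum_{X,Y,Z}\big(\omega(X,Y,Z)-v\big)_+\leq J^3D^{-1/2}\leq\eta,
\]
provided $C$ is large enough. So $W$ has mean between $\delta-\eta$ and $\delta$, and its marginals are bounded by the $\bar f_{ij}$. Lemma~\ref{lem:strict} yields
\[
\int\Lambda\geq1.01(\delta-\eta)^4-6\eta\geq1.005\,\delta^4.
\]
Finally, apply Theorem~\ref{C} with $\eps=\delta^4/200$. It shows that $\{\Lambda\geq\delta^4\}$ is $\rmO(\delta^{-48})$-syndetic, and that its complement has measure at most $1000\,\delta^{-4}D^{-1/12}\leq D^{-1/24}$. \qed

\begin{remark}
Two separate losses stand between Theorem~\ref{A} and Question~\ref{q}. The use of H\"older's inequality requires $k$ to be of order $\log(2/\delta)$, so the product set may have volume as small as $\delta^{k}$, and this dictates the threshold for $D$. In addition, we count only those corners whose three points all lie in that one product set. The bound $\delta^4$ in Theorem~\ref{D}(ii) relies on corners whose points lie in different cells, and spreadness within each cell does not seem to control those.
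\end{remark}

\end{document}
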